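\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\gs}{{\bf s}}
\newcommand{\lb}{\lambda}
\newcommand{\Lb}{\Lambda}
\newcommand{\pl}{\partial}
\newcommand{\ba}{\backslash}
\newcommand{\BV}{{\mathbb V}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\LR}{{\cal L}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it Step #1}:\ }
\newenvironment{remark}{\medskip\noindent\underline{\it Remark:}\ }{\medbreak}
\newenvironment{example}{\medskip\noindent\underline{\it Example:}\ }{\medbreak}

\title{Virasoro action on Schur polynomials and random walks,
by differentiating a Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

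\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

{\em The Murnaghan--Nakayama rule for the Virasoro algebra, and the
difference equations for non-intersecting walks that go with it, both come
from Leibniz's rule for a single first-order operator.}

\medskip

Let $\gs_\lb(t)$ be the Schur polynomials, written in the variables
$t_1,t_2,\ldots$ for which $it_i$ is the $i$th power sum. Put
$\pl_i=\pl/\pl t_i$. The Virasoro operators are $V_0=\sum_{i\geq1}it_i\pl_i$
and, for $m\geq1$,
\begin{equation}\label{V}
\begin{aligned}
V_{-m}&=\sum_{i\geq1}(m+i)t_{m+i}\,\pl_i
        +\frac12\sum_{i=1}^{m-1}it_i\,(m-i)t_{m-i},\\
V_{m}&=\sum_{i\geq1}it_i\,\pl_{m+i}+\frac12\sum_{i=1}^{m-1}\pl_i\pl_{m-i}.
\end{aligned}
\end{equation}
Write $B(m)$ for the set of border strips of size $m$: connected skew shapes
with $m$ boxes and no $2\times2$ block. The height $\hgt$ of a strip is one
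less than the number of its rows. The box in row $i$ and column $j$ has
content $j-i$. The central theorem of Adler and van Moerbeke
\cite[Theorem 5.1]{AvM} is the following, with the coefficients in the form
(\ref{dlong}).\footnote{Numbering refers to the arXiv version of \cite{AvM}.
There the second sum in (\ref{dlong}) is printed with an additional, empty,
term $i=m$, and the first carries the condition
$\lb\ba\nu\subset\mu\ba\nu$, which is automatic since $\lb\subset\mu$.}

\begin{theorem}\label{main}
For every partition $\lb$ and every $m\geq1$,
\begin{equation}\label{rule}
\boxed{\;
V_{-m}\gs_\lb=\sum_{\mu\ba\lb\in B(m)}d_{\lb\mu}\,\gs_\mu,
\qquad
V_{m}\gs_\lb=\sum_{\lb\ba\mu\in B(m)}d_{\mu\lb}\,\gs_\mu,\;}
\end{equation}
where the sums are over $\mu$ and, for $\mu\ba\lb\in B(m)$,
\begin{align}
d_{\lb\mu}
&=(-1)^{\hgt(\mu\ba\lb)}\times
  \bigl(\mbox{mean content of the boxes of }\mu\ba\lb\bigr)\label{dshort}\\[2mm]
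&=\sum_{i\geq1}\sum_{\substack{\nu:\ \lb\ba\nu\in B(i)\\ \mu\ba\nu\in B(m+i)}}
  \!\!(-1)^{\hgt(\lb\ba\nu)+\hgt(\mu\ba\nu)}
 +\frac12\sum_{i=1}^{m-1}
  \sum_{\substack{\nu:\ \nu\ba\lb\in B(i)\\ \mu\ba\nu\in B(m-i)}}
  \!\!(-1)^{\hgt(\nu\ba\lb)+\hgt(\mu\ba\nu)}.\label{dlong}
\end{align}
\end{theorem}

The earlier proofs known to me take one of three routes.
\begin{itemize}
\item {\em Cancellation.} In \cite{AvM} the Murnaghan--Nakayama rule is
applied twice, and the unwanted pairs of strips are cancelled case by case.
Golubenko \cite{Go} performs such a cancellation on particle configurations.
He arrives at the closed form (\ref{dshort}), and thereby at Okounkov's
rim-hook operators \cite{Ok}.
\item {\em Vertex operators.} One can transport the question to the
semi-infinite wedge by the boson--fermion correspondence \cite{KR}. Liu and
Yang obtain closed formulas by commuting $V_m$ through the vertex operators
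that create $\gs_\lb$, first by induction \cite[Appendix A]{LY1} and then as
part of a result on $W$-operators \cite{LY2}.
\item {\em Cut-and-join.} Frenkel and Wang \cite{FW} express $mV_{-m}$ as the
commutator of the cut-and-join operator with $mt_m$; see also
\cite[\S2]{Th}. This gives (\ref{dshort}), once it has been proved that the
cut-and-join operator is diagonal on the $\gs_\lb$, with the sum of the
contents as eigenvalue.
\end{itemize}

The proof in section 2 needs none of this. Take variables $u_1,\ldots,u_N$,
with power sums $p_m=\sum_a u_a^m$ and Vandermonde determinant
$\Delta=\prod_{a<b}(u_a-u_b)$, and set
\begin{equation}\label{D}
D_m=\sum_{a=1}^N\Bigl(u_a^{m+1}\frac{\pl}{\pl u_a}+\frac{m+1}{2}\,u_a^m\Bigr),
\qquad m\in\BZ .
\end{equation}
A two-line computation shows that, for $m\geq1$ and $it_i=p_i$,
\begin{equation}\label{key}
\boxed{\;\Delta\cdot V_{-m}f=(D_m-Np_m)(\Delta f).\;}
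\end{equation}
The right hand side raises one exponent at a time, which for a Schur
polynomial means adding one border strip. So the unwanted terms never appear.
Only the bialternant formula and the orthonormality of the $\gs_\lb$ are
assumed; even the classical Murnaghan--Nakayama rule is obtained along the way.

The formulas of Theorem \ref{main} are thus known, and it is this derivation
that is offered. Its two ingredients are classical. Sorting the exponents of
an alternant is the textbook proof of the Murnaghan--Nakayama rule
\cite[I.3, Example 11]{Ma}. Differentiating $\Delta$ along
$u^{m+1}\pl/\pl u$ is how Virasoro constraints are derived for matrix models
\cite{MM}. The action of $\sum_a\pl/\pl u_a$, that is, of $D_{-1}$, on Schur
polynomials is the subject of a formula of Weigandt, extended in \cite{GKMK}.

\medskip

In \cite{AvM}, Theorem \ref{main} serves to turn Virasoro operators into
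difference equations for three kinds of walks. The operator (\ref{D}) gives
these as well. Consider $n$ walkers on $\BZ$ who never share a site, numbered
from right to left. Let $b^{(k)}_{xy}$ count the ways to go from
$x=(x_1>\dots>x_n)$ to $y=(y_1>\dots>y_n)$ under one of the following rules.
\begin{description}
\item[Case 1.] There are $k$ instants. At each, one walker steps by $\pm1$.
\item[Case 2.] At each of $q$ instants, any set of walkers steps by $+1$.
Then, at each of $k$ instants, one walker steps by $-1$.
\item[Case 3.] At each of $p$ instants, any set of walkers steps by $+1$.
Then, at each of $q$ instants, any set steps by $-1$. The total number of
individual steps is $k$.
\end{description}
Put $b^{(k)}=0$ for $k<0$. Table 1 attaches to each case a generating
function $a_{xy}(z)$, a weight $w(u)$, and a shift
$t\mapsto t+t^0$, $s\mapsto s+s^0$ of two sets of variables.
\[
\renewcommand{\arraystretch}{1.4}
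\begin{array}{c|c|c|c|c}
\mbox{case}&a_{xy}(z)&w(u)&it_i^0&is_i^0\\ \hline
1&\sum_k b^{(k)}_{xy}z^k/k!&e^{z(u+u^{-1})}&z\delta_{i1}&-z\delta_{i1}\\
2&\sum_k b^{(k)}_{xy}z^k/k!&(1+u)^qe^{z/u}&-q(-1)^i&-z\delta_{i1}\\
3&\sum_k b^{(k)}_{xy}z^k&(1+zu)^p(1+z/u)^q&-p(-z)^i&q(-z)^i
\end{array}
\]
\[\mbox{table 1}\]
Partitions $\lb,\mu$ with at most $n$ rows are identified with non-negative
positions by $x_i=\lb_i+n-i$, $y_i=\mu_i+n-i$. {\em Every array indexed by
$x,y$ is extended antisymmetrically in $x$ and in $y$}; in particular it
vanishes when two coordinates of $x$, or of $y$, coincide. With $e_i$ the unit
vectors, define for $j\in\BZ$ and $l\geq0$
\begin{equation}\label{XYT}
\begin{aligned}
(X_ja)_{xy}&=\sum_{i=1}^n\bigl(x_i+\tfrac{j+1}2\bigr)a_{x+je_i,\,y},&\qquad
(T_la)_{xy}&=\sum_{i=1}^n a_{x+le_i,\,y},\\
(Y_ja)_{xy}&=\sum_{i=1}^n\bigl(y_i+\tfrac{j+1}2\bigr)a_{x,\,y+je_i},&
(T_{-l}a)_{xy}&=\sum_{i=1}^n a_{x,\,y+le_i},
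\end{aligned}
\end{equation}
so that $T_0=n$. On the Virasoro side, let $J_{-1}=V_{-1}+nt_1$, $J_0=V_0$,
$J_1=V_1+n\pl_1$, and
\[
\BV_j=J_j(t)-J_{-j}(-s),\qquad j=-1,0,1.
\]
Table 2 lists polynomials $v(u)=v_{-1}+v_0u+v_1u^2$ for which
$c(u)=vw'/w=\sum_lc_lu^l$ is a Laurent polynomial. Each gives two operators,
\begin{equation}\label{pair}
\tilde\BV=\sum_{j=-1}^1v_j\BV_j\Big|_{\rm shifted},\qquad
\LR=\sum_{j=-1}^1v_j(X_j-Y_{-j})+\sum_lc_lT_l .
\end{equation}
{\footnotesize
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|l}
\mbox{case}&v(u)&c(u)&\LR\\ \hline
1&1&z-zu^{-2}&X_{-1}-Y_1+z(n-T_{-2})\\
 &u&zu-zu^{-1}&X_0-Y_0+z(T_1-T_{-1})\\
 &-u^2&z-zu^2&Y_{-1}-X_1+z(n-T_2)\\ \hline
2&1+u&q-zu^{-1}-zu^{-2}&X_{-1}-Y_1+X_0-Y_0+nq-z(T_{-1}+T_{-2})\\
 &-u-u^2&-qu+z+zu^{-1}&Y_{-1}-X_1+Y_0-X_0-qT_1+z(n+T_{-1})\\ \hline
3&1+(z+z^{-1})u+u^2&pu+(p-q)z-qu^{-1}
 &X_{-1}+X_1-Y_{-1}-Y_1+(z+z^{-1})(X_0-Y_0)\\
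 &&&\qquad{}+pT_1-qT_{-1}+n(p-q)z
\end{array}
\]}
\[\mbox{table 2}\]
Finally, let $\Lb^{-1}f(k)=f(k-1)$. Denote by $\tilde\BV_\Lb$ and $L_\Lb$ the
operators (\ref{pair}) with $z$ replaced by $k\Lb^{-1}$ in cases 1 and 2, and
by $\Lb^{-1}$ in case 3. The results of \cite[\S6]{AvM} then read as follows,
up to two corrections explained in section 4.

\begin{theorem}\label{walks}
For each line of table 2:

\noindent{\bf (i)} For arbitrary coefficients $f^{(k)}_{\lb\mu}$, with sums
over partitions having at most $n$ rows,
\begin{equation}\label{fourier}
\boxed{\;\tilde\BV_\Lb\sum_{\lb,\mu}f^{(k)}_{\lb\mu}\,\gs_\lb(t)\gs_\mu(-s)
=\sum_{\lb,\mu}(L_\Lb f)^{(k)}_{\lb\mu}\,\gs_\lb(t)\gs_\mu(-s).\;}
\end{equation}
The same identity holds for $\tilde\BV$ and $\LR$.

\noindent{\bf (ii)} The walks satisfy $\LR a=0$ and $L_\Lb b=0$.
\end{theorem}

Section 3 identifies $a_{xy}(z)$ with a matrix integral, section 4 proves
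Theorem \ref{walks}, and section 5 deduces the forward and backward equations
\cite[Theorem 7.1]{AvM}. No result of \cite{AvM} is used.

\section{Virasoro operators, alternants and border strips}

This section contains the whole proof of Theorem \ref{main}. For $x\in\BZ^N$,
let $A_x=\det(u_a^{x_i})_{1\leq i,a\leq N}$ be the antisymmetrization of the
monomial $u^x$. We use two standard facts \cite[I.2--I.4]{Ma}.
\begin{itemize}
\item[(S1)] Substitute $it_i=p_i(u_1,\ldots,u_N)$. If $\lb$ has at most $N$
rows, then $\Delta\,\gs_\lb=A_x$ with $x_i=\lb_i+N-i$. The substitution is
injective on polynomials in $t_1,\ldots,t_N$.
\item[(S2)] The $\gs_\lb$ are homogeneous of weight $|\lb|$, where $t_i$ has
weight $i$. They form an orthonormal basis for the inner product
$\langle f,g\rangle=f(\pl_1,\frac12\pl_2,\ldots)g|_{t=0}$, for which $it_i$
and $\pl_i$ are adjoint.
\end{itemize}
The operators $p_m$ and $D_m$ commute with permutations of the variables.
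Applying them to $u^x$ and antisymmetrizing, we get, for all $m\in\BZ$,
\begin{equation}\label{onA}
p_mA_x=\sum_{i=1}^NA_{x+me_i},\qquad
D_mA_x=\sum_{i=1}^N\Bigl(x_i+\frac{m+1}2\Bigr)A_{x+me_i}.
\end{equation}
The usual dictionary between exponents and strips is recalled next.

\begin{lemma}\label{sort}
Let $\lb$ have at most $N$ rows, $x_i=\lb_i+N-i$ and $m\geq1$. The indices $i$
for which $x+me_i$ has distinct entries correspond bijectively to the $\mu$
with at most $N$ rows and $\mu\ba\lb\in B(m)$. Sorting $x+me_i$ gives
$y=(\mu_j+N-j)_j$, by a permutation of sign $(-1)^{\hgt(\mu\ba\lb)}$. The
strip has mean content $\lb_i-i+\frac{m+1}2$.
\end{lemma}

\begin{proof}
A shape $\mu\ba\lb$ occupying rows $r,\ldots,i$ is a border strip when
consecutive rows share exactly one column. This says $\mu_j=\lb_{j-1}+1$, or
$y_j=x_{j-1}$, for $r<j\leq i$. Its size is then $y_r-x_i$. So the strips in
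$B(m)$ are given by the strictly decreasing sequences
\[
y=(x_1,\ldots,x_{r-1},\ x_i+m,\ x_r,\ldots,x_{i-1},\ x_{i+1},\ldots,x_N).
\]
These are exactly the sorted forms of the $x+me_i$ with distinct entries, and
the sorting takes $i-r=\hgt(\mu\ba\lb)$ transpositions. From its lower left
end, the strip has contents $\lb_i-i+1,\ldots,\lb_i-i+m$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}

\step1 {\em The identity (\ref{key}).} Let
$E=\sum_au_a^{m+1}\pl/\pl u_a$, so that $D_m=E+\frac{m+1}2p_m$. Since
$E(p_i/i)=p_{m+i}$, the chain rule gives $Ef=\sum_ip_{m+i}\,\pl_if$ for any
polynomial $f(t)$. This is the first sum in $V_{-m}f$. The second sum comes
from
\[
\frac{E\Delta}{\Delta}
=\sum_{a<b}\frac{u_a^{m+1}-u_b^{m+1}}{u_a-u_b}
=\frac12\sum_{i=0}^m\ \sum_{a\neq b}u_a^iu_b^{m-i}
=\frac12\sum_{i=0}^mp_ip_{m-i}-\frac{m+1}2\,p_m .
\]
The terms $i=0$ and $i=m$ together give $Np_m$. By Leibniz's rule,
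$D_m(\Delta f)=\Delta\,(V_{-m}+Np_m)f$, which is (\ref{key}).

\step2 {\em Specialization to $f=\gs_\lb$.} Take $N\geq|\lb|+m$. By (S1),
(\ref{key}) and (\ref{onA}),
\[
\Delta\cdot V_{-m}\gs_\lb=(D_m-Np_m)A_x
=\sum_{i=1}^N\Bigl(\lb_i-i+\frac{m+1}2\Bigr)A_{x+me_i}.
\]
By Lemma \ref{sort}, the right hand side is
$\Delta\sum_{\mu\ba\lb\in B(m)}d_{\lb\mu}\gs_\mu$, with $d_{\lb\mu}$ as in
(\ref{dshort}). Divide by $\Delta$. Both sides have weight at most $N$, so
they agree as polynomials in $t$. This is the first formula in (\ref{rule}).
The second is its transpose, because $V_m$ and $V_{-m}$ are adjoint by
(\ref{V}) and (S2).

\step3 {\em The form (\ref{dlong}).} Step 2, with $p_m$ in place of
$D_m-Np_m$, gives the Murnaghan--Nakayama rule and its transpose:
\begin{equation}\label{MN}
mt_m\,\gs_\lb=\sum_{\mu\ba\lb\in B(m)}(-1)^{\hgt(\mu\ba\lb)}\gs_\mu,\qquad
\pl_m\gs_\lb=\sum_{\lb\ba\nu\in B(m)}(-1)^{\hgt(\lb\ba\nu)}\gs_\nu .
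\end{equation}
Inserting these in
\[
d_{\lb\mu}=\langle V_{-m}\gs_\lb,\gs_\mu\rangle
=\sum_{i\geq1}\langle\pl_i\gs_\lb,\pl_{m+i}\gs_\mu\rangle
+\frac12\sum_{i=1}^{m-1}\langle it_i\,\gs_\lb,\pl_{m-i}\gs_\mu\rangle
\]
yields (\ref{dlong}).\qed

\begin{example}
Two strips of size 2 can be added to a single box. One is horizontal, with
contents $1,2$; the other is vertical, with contents $-1,-2$. Hence
$V_{-2}\gs_{(1)}=\frac32\gs_{(3)}+\frac32\gs_{(1,1,1)}$. Directly,
$V_{-2}t_1=3t_3+\frac12t_1^3$, and $\gs_{(2,1)}$ occurs in the two terms with
coefficients $-1$ and $+1$. The cancellation proofs must match such terms in
general; Step 2 does not produce them.
\end{example}

\section{Walks and matrix integrals as coefficients of alternants}

From now on $N=n$. Put $W=\prod_{a=1}^nw(u_a)$, a power series in $z$ whose
coefficients are symmetric Laurent polynomials. The symbol $[u^y]$ extracts
the coefficient of $u^y$. The following is an algebraic form of the reflection
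principle \cite{GZ}.

\begin{proposition}\label{coef}
In each of the three cases, for all $x,y\in\BZ^n$,
\begin{equation}\label{aW}
a_{xy}(z)=[u^y]\,WA_x .
\end{equation}
If $x,y$ correspond to partitions $\lb,\mu$, then also
\begin{equation}\label{int}
a_{xy}(z)=\int_{U(n)}\gs_\lb(M)\,\gs_\mu(\bar M)\det w(M)\,dM ,
\end{equation}
where $dM$ is normalized Haar measure and $\gs_\lb(M)$ is the Schur polynomial
of the eigenvalues.
\end{proposition}

\begin{proof}
Both sides of (\ref{aW}) are antisymmetric in $x$ and in $y$, so let $x,y$ be
strictly decreasing. With $e_I=\sum_{i\in I}e_i$, we have, as in (\ref{onA}),
\[
p_{\pm1}A_x=\sum_iA_{x\pm e_i},\qquad
\prod_a(1+zu_a^{\pm1})\cdot A_x
=\sum_{I\subset\{1,\ldots,n\}}z^{|I|}A_{x\pm e_I}.
\]
Every index on the right is weakly decreasing. Either it is strictly
decreasing, and records a permitted move, or two walkers collide, and the
alternant is zero. In the three cases, $W$ equals
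\[
e^{z(p_1+p_{-1})},\qquad e^{zp_{-1}}\prod_a(1+u_a)^q,\qquad
\prod_a(1+zu_a^{-1})^q\prod_a(1+zu_a)^p .
\]
Expanding the exponentials and applying one factor per instant gives
$WA_x=\sum a_{xy}(z)A_y$, summed over strictly decreasing $y$. This proves
(\ref{aW}).

Weyl's integration formula says that the integral of a class function $F$ over
$U(n)$ is the constant term of $\frac1{n!}F(u)\Delta(u)\Delta(u^{-1})$. By
(S1), the integral in (\ref{int}) is therefore the constant term of
$\frac1{n!}W(u)A_x(u)A_y(u^{-1})$. Since $WA_x$ is antisymmetric, each of the
$n!$ terms of $A_y(u^{-1})$ contributes $\frac1{n!}[u^y]WA_x$.
\end{proof}

\section{Fourier series and difference equations}

The two parts of Theorem \ref{walks} are proved independently of each other.

\subsection{Virasoro acting on the coefficients}

\noindent{\it Proof of Theorem \ref{walks}(i).} Begin with one set of
variables, and a series $F=\sum f_x\gs_\lb$ over partitions with at most $n$
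rows. By Theorem \ref{main} and (\ref{MN}), $J_{-1}$ adds a box to $\gs_\lb$,
and $J_1$ removes one, with weight $n$ plus the content of the box. The first
box of row $n+1$ has weight $0$, so $J_{\pm1}$ preserve the bound on the rows.
So do $J_0$ and the $\pl_l$. The box added to row $i$ of $\lb$ has weight
$x_i+1$, and the box removed from it has weight $x_i$. Hence the coefficients
of $\gs_\lb$ in $J_{-1}F$, $J_0F$, $J_1F$ and $\pl_lF$ are, respectively,
\[
\sum_ix_if_{x-e_i},\qquad |\lb|f_x,\qquad \sum_i(x_i+1)f_{x+e_i},\qquad
\sum_if_{x+le_i}.
\]
The last one follows from (\ref{MN}) and Lemma \ref{sort} with $N=n$, the sign
being absorbed by the antisymmetry of $f$.

Now set $R_l=\pl/\pl t_l$ and $R_{-l}=-\pl/\pl s_l$ for $l\geq1$, and $R_0=n$.
Apply the above in $t$ and in $-s$. On the coefficients of a double series,
$\BV_j$ acts as $X_j-Y_{-j}$, and $R_l$ acts as $T_l$.

It remains to perform the shift. Written out, the three operators are
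\[
\BV_j=\sum_{i\geq1}\bigl(it_iR_{j+i}+is_iR_{j-i}\bigr)+jnR_j,
\qquad j=-1,0,1 .
\]
So the shift adds to $\sum_jv_j\BV_j$ the operator obtained from
\[
\frac{v(u)}u\sum_{i\geq1}\bigl(it_i^0u^i+is_i^0u^{-i}\bigr)
\]
by the substitution $u^l\mapsto R_l$. In table 1,
$\log w=\sum_i(t_i^0u^i-s_i^0u^{-i})$, so this expression is $vw'/w=c(u)$; in
cases 2 and 3 the geometric series telescope against the factors of $v$. Thus
$\tilde\BV=\sum_jv_j\BV_j+\sum_lc_lR_l$ acts on the coefficients as $\LR$. The
parameter $z$ enters only through the scalars $v_j$ and $c_l$. It may
therefore be replaced on both sides by an operator acting on $k$, which gives
(\ref{fourier}).\qed

\subsection{The equations for the walks}

\noindent{\it Proof of Theorem \ref{walks}(ii).} By Leibniz's rule and
$vw'=cw$,
\[
\sum_jv_j\bigl(D_j(WA_x)-W\,D_jA_x\bigr)
=\Bigl(\sum_ac(u_a)\Bigr)WA_x=\sum_lc_l\,p_l\,WA_x .
\]
Take the coefficient of $u^y$ and use (\ref{aW}). From the action of $D_j$ on
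monomials, $D_j(WA_x)$ gives $Y_{-j}a$. From (\ref{onA}), $WD_jA_x$ gives
$X_ja$. The term $p_lWA_x$ gives $T_la$: for $l\geq0$ let $p_l$ act on $A_x$,
and for $l<0$ let it act on the monomials of $WA_x$. The result is $\LR a=0$.

Multiplication by $z$ acts as $k\Lb^{-1}$ on the coefficients of $z^k/k!$, and
as $\Lb^{-1}$ on those of $z^k$. Hence $L_\Lb b=0$.\qed

\begin{remark}
Table 2 gives the equations of \cite[\S\S6.1--6.3]{AvM}. The extra terms
written there for adjacent walkers are contained in $T_{\pm2}$: if
$y_i=y_{i+1}+1$, then $a_{x,y+2e_{i+1}}=-a_{x,y+e_i+e_{i+1}}$. There are two
corrections to the arXiv version. In case 2, the first equation for $b$ is
printed there with the opposite sign on $b^{(k-1)}_{x,y+2e_i}$, although the
equation for $a$ agrees with ours. In case 3, the term $n(p-q)z$, which comes
from shifting $nt_1$ and $ns_1$, is absent there. It is needed: for $n=p=1$
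and $q=0$ one has $a_{xy}=\delta_{y,x}+z\delta_{y,x+1}$, and at $y=x$ the
other terms of $\LR a$ add up to $-z$.
\end{remark}

\begin{remark}
By the Cauchy identity
$e^{\sum_it_i{\rm Tr}M^i}=\sum_\lb\gs_\lb(t)\gs_\lb(M)$
\cite[I.4]{Ma} and (\ref{int}),
\[
\sum_{\lb,\mu}a_{\lb\mu}(z)\,\gs_\lb(t)\gs_\mu(-s)
=\int_{U(n)}\det w(M)\,e^{\sum_i{\rm Tr}(t_iM^i-s_i\bar M^i)}\,dM .
\]
Theorem \ref{walks} shows that $\tilde\BV$ annihilates this integral. These
Virasoro constraints are an input in \cite{AvM}; here they are a consequence.
\end{remark}

\section{Forward and backward equations}

In case 1, let the $2n$ moves be equally likely. The probability of going from
$x$ to $y$ in $k$ steps without a collision is then
$P(k,x,y)=b^{(k)}_{xy}/(2n)^k$. Write
$\pl^+_{\alpha y_i}f=f(y+\alpha e_i)-f(y)$ and
$\pl^-_{x_i}f=f(x)-f(x-e_i)$. The forward operator of \cite{AvM} is
\[
{\cal A}_1=\sum_{i=1}^n\Bigl(\frac k{2n}\Lb^{-1}\pl^+_{2y_i}
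+x_i\pl^-_{x_i}+\pl^+_{y_i}y_i-(x_i-y_i)\Bigr),
\]
and the backward operator ${\cal A}_2$ is obtained by exchanging $x$ and $y$.

\begin{theorem}
With $P$ extended antisymmetrically, ${\cal A}_1P={\cal A}_2P=0$.
\end{theorem}

\begin{proof}
Expanding the differences gives
${\cal A}_1=\frac k{2n}\Lb^{-1}(T_{-2}-n)+Y_1-X_{-1}$. Hence
$(2n)^k{\cal A}_1P=-L_\Lb b$ for the first line of table 2. In the same way,
$(2n)^k{\cal A}_2P=-L_\Lb b$ for the third line. Both vanish by Theorem
\ref{walks}(ii).
\end{proof}

\begin{remark}
One may instead extend $P$ by zero outside the Weyl chamber. The equations are
then unchanged as long as no two final positions (for ${\cal A}_1$), or
initial positions (for ${\cal A}_2$), are adjacent. This is the proviso made
in the proof of \cite[Theorem 7.1]{AvM}; the antisymmetric extension removes
it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AvM} M. Adler and P. van Moerbeke, {\em Virasoro action on Schur
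function expansions, skew Young tableaux, and random walks}, Comm. Pure Appl.
Math. {\bf 58} (2005), 362--408; arXiv:math/0309202.

\bibitem{FW} I. Frenkel and W. Wang, {\em Virasoro algebra and wreath product
convolution}, J. Algebra {\bf 242} (2001), 656--671.

\bibitem{GZ} I. Gessel and D. Zeilberger, {\em Random walk in a Weyl chamber},
Proc. Amer. Math. Soc. {\bf 115} (1992), 27--31.

\bibitem{Go} D. Golubenko, {\em Probabilistic aspects of the theory of vertex
algebras}, arXiv:1706.00558.

\bibitem{GKMK} D. Grinberg, N. Korniichuk, K. Molokanov and S. Khomych,
{\em The diagonal derivative of a skew Schur polynomial}, preprint (2024).

\bibitem{KR} V. Kac and A. Raina, {\em Bombay lectures on highest weight
representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\bibitem{LY1} X. Liu and C. Yang, {\em Action of Virasoro operators on
Hall--Littlewood polynomials}, arXiv:2107.10472.

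\bibitem{LY2} X. Liu and C. Yang, {\em Action of $W$-type operators on Schur
functions and Schur Q-functions}, arXiv:2206.01066.

\bibitem{Ma} I. G. Macdonald, {\em Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MM} A. Mironov and A. Morozov, {\em On the origin of Virasoro
constraints in matrix models: Lagrangian approach}, Phys. Lett. B {\bf 252}
(1990), 47--52.

\bibitem{Ok} A. Okounkov, {\em $SL(2)$ and $z$-measures}, in: Random matrix
models and their applications, MSRI Publ. {\bf 40}, Cambridge University
Press, 2001, 407--420.

\bibitem{Th} J.-Y. Thibon, {\em Jack content operators and the deformed
${\cal W}_{1+\infty}$ algebra}, arXiv:2609.10284.

\end{thebibliography}

\end{document}
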